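\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\epsilon}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\IM}{\operatorname{Im}}

\title[Neighborhoods of embedded complex tori]{A short proof of the linearization of neighborhoods of embedded complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gong and Stolovitch that an embedded complex torus with Hermitian flat, Diophantine normal bundle has a holomorphic tubular neighborhood. The problem is written as one $\db$-equation on the torus. Fourier series solve it formally, and the counting argument of Siegel and Brjuno gives convergence. No Stein theory or Newton iteration is needed, and the splitting of the tangent bundle need not be assumed.
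\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the following result.

\begin{thm}\label{main}
Let $C$ be a complex torus of dimension $n$, embedded with codimension $d$ in a complex manifold $M$. If the normal bundle $N_C$ is diagonal flat and Diophantine $($see Definition~$\ref{dioph})$, then there is a biholomorphism, equal to the identity on $C$, from a neighborhood of the zero section of $N_C$ onto a neighborhood of $C$ in $M$.
\end{thm}

This contains the main theorem of Gong and Stolovitch \cite[Thm.~1.1]{GS}. Their hypothesis of Hermitian transition functions serves to put $N_C$ in the diagonal form \eqref{diag}, and their Diophantine condition is a pair of inequalities on the entries of that form. We use only the second inequality, which is \eqref{dv} below. They also assume that $T_CM:=TM|_C$ splits as $TC\oplus N_C$. We will see that this follows from \eqref{dv}.

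The proof is organized as follows. In section two, we solve the linear $\db$-equation in a flat line bundle on $C$ by dividing Fourier coefficients, and we bound the divisors from below. In section three, a partition of unity gives an exponential map $E(z,w)$ from $T_CM$ to $M$ that is smooth in the base point $z$ and holomorphic in the fiber variable $w$. We look for the biholomorphism in the form $E(z,u(z,v))$, where $v$ is the fiber variable of $N_C$ and $u$ is a power series in $v$. This map is holomorphic when
\begin{equation}\label{eq}
\db_z u=A(z,u),
\end{equation}
where $A(z,w)=O(|w|^2)$ is determined by $E$. In \eqref{eq} the unknown is never substituted for the variable $z$. Hence no domain in $z$ has to be shrunk, and one norm serves for all Taylor coefficients of $u$, tangential and normal alike. Their norms obey the recursive inequality of Siegel's linearization problem at a fixed point. In section four, we deduce convergence from this inequality by counting small divisors. The only tools are Fourier series, Cauchy estimates and the inverse function theorem.

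Let us compare with earlier work. The case $n=d=1$ is due to Arnol'd \cite{Ar}, and the case of products of elliptic curves to Il'yashenko and Pyartli \cite{IP}. The proof in \cite{GS} lifts the neighborhood to a Stein covering of $C$, applies Siu's tubular neighborhood theorem, and linearizes $n$ commuting deck transformations by a Newton scheme on shrinking Reinhardt domains. None of these steps occurs here. Stolovitch and Wu \cite{SW} treat connected abelian complex Lie groups, again through a Stein covering and its deck transformations. A criterion for general compact submanifolds is proved by a Newton scheme in \cite{GS0}, and Ogawa \cite{Og} treats curves in surfaces under a Brjuno condition.

Each of our ingredients has a history, and our contribution is to combine them through \eqref{eq}. Ueda \cite{Ue} applied Siegel's majorant method to \v Cech cochains in order to linearize the normal variable of a neighborhood; see \cite{Ko,GS0,SW} for higher codimension. Lemma~\ref{dbar} is a Dolbeault version, for tori, of \cite[Lemma~4]{Ue}; compare \cite{HK}. Fiberwise holomorphic exponential maps appear in work of Demailly and of Kapranov; see \cite{De,Ka}. Describing nearby holomorphic maps by a semilinear $\db$-equation is a known device, used for instance in \cite{DGX}. Lemma~\ref{count} is the counting lemma of Siegel \cite{Si} and Brjuno \cite{Br}; see also \cite{Po}, and \cite{Ca} for its formulation with trees. We prove everything we use from these sources.

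\section{Flat bundles on tori and small divisors}

This section contains the linear part of the argument. We write $\xi\cdot z=\sum\xi_kz_k$. For a multi-index, $|\cdot|$ is the sum of the moduli of the entries; for a vector of $\C^n$, it is the Euclidean norm.

Let $\pi\colon\C^n\to C=\C^n/\Lambda$ be the projection. As usual, we choose coordinates in which $\Lambda$ is generated by the standard basis $e_1,\dots,e_n$ and by vectors $e_1',\dots,e_n'$ whose imaginary parts form a basis of $\R^n$. A homomorphism $\rho\colon\Lambda\to GL_d(\C)$ is a \emph{factor of automorphy} of a vector bundle on $C$ if the bundle is the quotient of $\C^n\times\C^d$ by $(z,v)\sim(z+\gamma,\rho(\gamma)v)$, $\gamma\in\Lambda$.

\begin{defn}\label{dioph}
We call $N_C$ \emph{diagonal flat} if it has a factor of automorphy with
\begin{equation}\label{diag}
\rho(e_\ell)=I,\qquad \rho(e'_\ell)=\diag(\mu_{\ell,1},\dots,\mu_{\ell,d}),\qquad 1\le\ell\le n.
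\end{equation}
Put $\lambda_\ell^P=e^{2\pi iP\cdot e'_\ell}$ and $\mu_\ell^Q=\prod_j\mu_{\ell,j}^{q_j}$. Such a bundle is \emph{Diophantine} if there are $D,\tau>0$ such that
\begin{equation}\label{dv}
\max_{1\le \ell\le n}\bigl|\lambda_\ell^P\mu_\ell^Q-\mu_{\ell,j}\bigr|>\frac{D}{(|P|+|Q|)^\tau}
\end{equation}
for all $P\in\Z^n$, all $Q\in\N^d$ with $|Q|\ge2$, and $1\le j\le d$.
\end{defn}

The $\mu_{\ell,j}$ may be any nonzero complex numbers. If the commuting matrices $\rho(\gamma)$ are Hermitian, or unitary, they can be diagonalized simultaneously. Changes of coordinates $v_j\mapsto e^{b_j\cdot z}v_j$ then give \eqref{diag}.

The unitary characters of $\C^n$ are the functions
$$
\chi_\xi(z)=\exp(\xi\cdot\bar z-\bar\xi\cdot z),\qquad \xi\in\C^n,
$$
and $\db\chi_\xi=\chi_\xi\,\xi\cdot d\bar z$. Define the dual lattice and the distance to it by
$$
\Lambda^*=\{\xi\colon\chi_\xi=1\text{ on }\Lambda\},\qquad \delta(a)=\dist(a,\Lambda^*).
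$$
The function $\delta$ is even, bounded and subadditive.

A smooth function $f$ on $\C^n$ has \emph{type} $a\in\C^n$ if $f(z+\gamma)=\chi_a(\gamma)f(z)$ for all $\gamma\in\Lambda$. Then $f/\chi_a$ is $\Lambda$-periodic, so we can write
$$
f=\sum_{\xi\in a+\Lambda^*}f_\xi\chi_\xi,\qquad \|f\|:=\sum_\xi|f_\xi|.
$$
The same definitions apply to a $(0,1)$-form $\omega=\sum\chi_\xi\,\omega_\xi\cdot d\bar z$, with $\omega_\xi\in\C^n$. The norm of a tuple of functions or forms is the largest norm of its components. Types add under multiplication, and
\begin{equation}\label{norm}
\|fg\|\le\|f\|\,\|g\|,\qquad \sup|f|\le\|f\|\le c_0|f|_{C^{2n+2}},
\end{equation}
with $c_0$ independent of the type. For the last inequality, note that $(1-\sum_k\partial_{z_k}\partial_{\bar z_k})^{n+1}$ multiplies $f_\xi$ by $(1+|\xi|^2)^{n+1}$, and that $\sum_{\xi\in a+\Lambda^*}(1+|\xi|^2)^{-n-1}$ is a bounded function of $a$.

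\begin{lemma}\label{dbar}
Let $\omega$ be a $\db$-closed $(0,1)$-form of type $a$, where $\delta(a)>0$. Then $\omega=\db f$ for a function $f$ of type $a$ with $\|f\|\le\|\omega\|/\delta(a)$.
\end{lemma}

\begin{proof}
Closedness says that $\xi\wedge\omega_\xi=0$ for each $\xi\in a+\Lambda^*$. Since $|\xi|\ge\delta(a)$, we have $\omega_\xi=f_\xi\,\xi$ for a number $f_\xi$ with $|f_\xi|\le|\omega_\xi|/\delta(a)$. These numbers decrease rapidly, so $f=\sum f_\xi\chi_\xi$ is a smooth solution.
\end{proof}

We now express \eqref{dv} in terms of $\delta$. Given vectors $a_j\in\C^n$ and a multi-index $Q$, we write $Qa=\sum q_ja_j$.

\begin{lemma}\label{div}
Let $N_C$ be diagonal flat and Diophantine. Then $N_C$ has a factor of automorphy $\diag(\chi_{a_1},\dots,\chi_{a_d})$ with $a_j\in\C^n$. Set $a_{d+1}=\dots=a_{d+n}=0$. There is $c\in(0,1]$ such that, for $Q\in\N^d$,
\begin{align}
\delta(Qa-a_j)&\ge2c|Q|^{-\tau}\qquad\text{if }|Q|\ge2,\ 1\le j\le n+d,\label{d1}\\
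\delta(Qa)&\ge2c|Q|^{-\tau}\qquad\text{if }|Q|\ge1.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
The vectors $\bar e'_\ell-e'_\ell$ form a basis of $\C^n$. So for $j\le d$ we can choose $a_j$ with $\exp(a_j\cdot(\bar e'_\ell-e'_\ell))=\mu_{\ell,j}$ for all $\ell$. By \eqref{diag}, the $j$th diagonal entry of $\rho(\gamma)$ is $\exp(a_j\cdot(\bar\gamma-\gamma))$. The holomorphic change of coordinates $v_j\mapsto e^{(a_j-\bar a_j)\cdot z}v_j$ turns it into $\chi_{a_j}(\gamma)$.

Let $j\le d$ and $|Q|\ge2$. Choose $\xi\in\Lambda^*$ so that $b=a_j-Qa+\xi$ has norm $\delta(Qa-a_j)$. Then $|b|=O(1)$ and $|\xi|=O(|Q|)$. The relations $\chi_\xi(e_\ell)=1$ give $\xi-\bar\xi=2\pi iP$ with $P\in\Z^n$ and $|P|=O(|Q|)$. The relations $\chi_\xi(e'_\ell)=1$ then give $\exp(\xi\cdot(e'_\ell-\bar e'_\ell))=\lambda_\ell^P$. Hence
$$
\lambda_\ell^P\mu_\ell^Q-\mu_{\ell,j}=\mu_{\ell,j}\bigl(e^{b\cdot(e'_\ell-\bar e'_\ell)}-1\bigr)=O(|b|),
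$$
and \eqref{dv} yields \eqref{d1} for $j\le d$. Applying this to $Q+(1,0,\dots,0)$ and $j=1$ gives \eqref{d2}, with a smaller $c$. Finally, \eqref{d2} contains \eqref{d1} for $j>d$.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{main}, and we put
$$
\rho=\diag(\chi_{a_1},\dots,\chi_{a_d}),\qquad R=\diag(\chi_{a_1},\dots,\chi_{a_{n+d}}),\qquad
\e_Q=\min_{1\le j\le n+d}\delta(Qa-a_j).
$$

\section{Neighborhoods and a semilinear $\db$-equation}

In this section we derive \eqref{eq} and solve it in formal power series.

First, $T_CM$ splits. Indeed, let $\sigma\colon N_C\to T_CM$ be a smooth $\C$-linear splitting. Then $\db\sigma$ is a closed $(0,1)$-form with values in $\operatorname{Hom}(N_C,TC)$. Its entries have types $-a_j$ with $j\le d$, and $\delta(a_j)>0$ by \eqref{d2}. Lemma~\ref{dbar} gives $h\colon N_C\to TC$ with $\db h=\db\sigma$, so $\sigma-h$ is a holomorphic splitting.

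Thus $T_CM=N_C\oplus TC$ has the factor of automorphy $R$. In other words, there are linear isomorphisms
$$
F(z)\colon\C^{d}\times\C^n\to T_{\pi(z)}M,\qquad F(z+\gamma)R(\gamma)=F(z),
$$
holomorphic in $z\in\C^n$, which send $\{0\}\times\C^n$ onto $T_{\pi(z)}C$. Let $\Delta_r$ be the disc $\{|\zeta|<r\}$ in $\C$.

\begin{lemma}\label{exp}
There are $r>0$ and a smooth map $E\colon\C^n\times\Delta_r^{n+d}\to M$ such that $E(z,w)$ is locally biholomorphic in $w$ and
$$
E(z,0)=\pi(z),\qquad \partial_wE(z,0)=F(z),\qquad E(z+\gamma,R(\gamma)w)=E(z,w)\quad(\gamma\in\Lambda).
$$
\end{lemma}

\begin{proof}
Cover $C$ by finitely many holomorphic charts $\kappa_k$ of $M$, and take a subordinate partition of unity $\theta_k$ on $C$. For $x\in C$ and $p\in M$ near $x$, set
$$
L_x(p)=\sum_k\theta_k(x)\,\kappa_k'(x)^{-1}\bigl(\kappa_k(p)-\kappa_k(x)\bigr)\in T_xM.
$$
This is smooth in $(x,p)$ and holomorphic in $p$, with $L_x(x)=0$ and $L_x'(x)=\mathrm{Id}$. By the inverse function theorem and the compactness of $C$, the local inverses $L_x^{-1}$ form a smooth, fiberwise holomorphic map on a neighborhood of the zero section of $T_CM$. Take $E(z,w)=L_{\pi(z)}^{-1}(F(z)w)$. One radius $r$ serves for all $z$, because $R(\gamma)$ preserves polydiscs.
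\end{proof}

Define a $\C^{n+d}$-valued $(0,1)$-form in $z$ by
$$
A(z,w)=-\partial_wE(z,w)^{-1}\,\db_zE(z,w).
$$
The right side is computed in a holomorphic chart of $M$ and does not depend on the chart. It is smooth in $(z,w)$ and holomorphic in $w$. For a smooth map $u(z,v)$ with values in $\Delta_r^{n+d}$, the chain rule gives
\begin{equation}\label{chain}
\db_z\bigl[E(z,u)\bigr]=\partial_wE(z,u)\bigl(\db_zu-A(z,u)\bigr).
\end{equation}
By truncation, \eqref{chain} also holds, in a chart around $\pi(z)$, when $u$ is a formal power series in $v$ with smooth coefficients and no constant term.

In such a chart $E=\pi(z)+F(z)w+O(|w|^2)$, and the first two terms are holomorphic in $z$. Therefore
$$
A(z,w)=\sum_{K\in\N^{n+d},\ |K|\ge2}A_K(z)w^K.
$$
The invariance of $E$ gives $A(z+\gamma,R(\gamma)w)=R(\gamma)A(z,w)$. So the $j$th component of $A_K$ has type $a_j-Ka$. It also follows that, after decreasing $r$, each $z$-derivative of $A$ is bounded on $\C^n\times\Delta_r^{n+d}$. The Cauchy estimates in $w$ and \eqref{norm} now give $\|A_K\|=O(r^{-|K|})$. Hence there is $B\ge1$ with
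\begin{equation}\label{Abound}
\sum_{|K|=s}\|A_K\|\le B^s,\qquad s\ge2.
\end{equation}

\begin{prop}\label{formal}
Equation \eqref{eq} has a formal solution $u=\sum_{|Q|\ge1}u_Q(z)v^Q$, $v\in\C^d$, with linear part $(v,0)$, such that the $j$th component of $u_Q$ has type $a_j-Qa$. We have $\|u_Q\|=1$ for $|Q|=1$, and
\begin{equation}\label{rec}
\|u_Q\|\le\frac1{\e_Q}\sum_{s\ge2}B^s\sum_{\substack{Q_1+\dots+Q_s=Q\\ Q_1,\dots,Q_s\neq0}}\|u_{Q_1}\|\cdots\|u_{Q_s}\|,\qquad |Q|\ge2.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\tilde u=\sum_{1\le|Q|<m}u_Qv^Q$ has coefficients of the stated types and solves \eqref{eq} in all degrees less than $m$. For $m=2$ this holds with $\tilde u=(v,0)$. For $|Q|=m$, let $\omega_Q$ be the coefficient of $v^Q$ in $A(z,\tilde u)$. Since types add, its $j$th component has type $a_j-Qa$. By \eqref{norm} and \eqref{Abound}, $\|\omega_Q\|$ is at most the double sum in \eqref{rec}. In a chart, \eqref{chain} reads
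$$
\db_z\bigl[E(z,\tilde u)\bigr]=-F(z)\sum_{|Q|=m}\omega_Qv^Q+O(|v|^{m+1}).
$$
The left side is $\db_z$-closed, and $F$ is holomorphic and invertible. Hence $\db\omega_Q=0$. Applying Lemma~\ref{dbar} to each component, we get $u_Q$ with $\db u_Q=\omega_Q$ and $\|u_Q\|\le\|\omega_Q\|/\e_Q$. Since $A=O(|w|^2)$, adding the terms $u_Qv^Q$ to $\tilde u$ changes $A(z,\tilde u)$ only in degrees greater than $m$. So \eqref{eq} now holds in degree $m$ as well.
\end{proof}

\section{Convergence of the formal solution}

In this last section we show that \eqref{rec} allows at most exponential growth, and we conclude the proof.

\subsection{Counting small divisors}
By a \emph{tree} we mean a finite rooted tree in which each vertex $x$ is either a \emph{leaf}, labeled by one of the $d$ unit multi-indices, or a \emph{node}, with an ordered list of $s(x)\ge2$ children. Let $Q_x\in\N^d$ be the sum of the labels of the leaves of the subtree rooted at $x$, so that $|Q_x|$ is the number of these leaves. A tree with $m$ leaves has at most $m-1$ nodes, and hence $\sum s(x)\le2m-2$ edges. By induction on $|Q|$, inequality \eqref{rec} gives
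\begin{equation}\label{trees}
\|u_Q\|\le\sum_T\ \prod_{x\text{ node of }T}B^{s(x)}\e_{Q_x}^{-1},
\end{equation}
where $T$ runs over the trees with $Q_{\mathrm{root}}=Q$.

\begin{lemma}\label{count}
For a tree with $m$ leaves, $\prod_{x\text{ node}}\e_{Q_x}^{-1}\le\bigl(c^{-1}e^{2(n+d)\tau}\bigr)^m$.
\end{lemma}

\begin{proof}
Fix $t\ge1$ and $j\le n+d$. Let $S$ be the set of nodes $x$ with $\delta(Q_xa-a_j)<ct^{-\tau}$. If $x\in S$, then $|Q_x|>t$ by \eqref{d1}. If moreover $y\in S$ is a strict descendant of $x$, then $Q_x-Q_y\in\N^d\setminus\{0\}$ and $\delta((Q_x-Q_y)a)<2ct^{-\tau}$. So $|Q_x|-|Q_y|>t$ by \eqref{d2}.

Assign each leaf, and each element of $S$, to its nearest strict ancestor in $S$, if it has one. Nothing is assigned twice, so at most half of the elements of $S$ receive two or more elements of $S$. Any other $x\in S$ receives more than $t$ leaves: it receives $|Q_x|$ leaves if it receives no element of $S$, and $|Q_x|-|Q_y|$ leaves if it receives exactly one element $y$. There are only $m$ leaves, so $\#S\le2m/t$.

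Define $t_x>0$ by $\e_{Q_x}=ct_x^{-\tau}$. Summing over $j$, we see that at most $2(n+d)m/t$ nodes have $t_x>t$. Therefore
$$
\sum_{x\text{ node}}\log t_x\le\int_1^\infty\#\{x\colon t_x>t\}\,\frac{dt}t\le2(n+d)m.
$$
The lemma follows, since $c\le1$ and there are fewer than $m$ nodes.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
An ordered rooted tree with $k$ edges is determined by the $2k$ up and down steps of a walk around it. So the number of our trees with $m$ leaves is at most $d^m\sum_{k\le2m-2}4^k\le(16d)^m$. By \eqref{trees} and Lemma~\ref{count},
$$
\|u_Q\|\le\bigl(16\,d\,B^2c^{-1}e^{2(n+d)\tau}\bigr)^{|Q|}.
$$
Thus, for small $r'>0$, the series $u$ converges uniformly on $\C^n\times\Delta_{r'}^d$ and takes values in $\Delta_r^{n+d}$. Set
$$
\Phi(z,v)=E(z,u(z,v)).
$$
This map is continuous, and holomorphic in $v$. Near a point $(z_0,0)$, read it in a chart of $M$. Its Taylor coefficients in $v$ are those of the formal series $E(z,u)$, so they are holomorphic in $z$ by \eqref{chain} and \eqref{eq}. By the Cauchy estimates, its Taylor series converges uniformly near $(z_0,0)$. Hence $\Phi$ is holomorphic near $\C^n\times\{0\}$.

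The types of the $u_Q$ give $u(z+\gamma,\rho(\gamma)v)=R(\gamma)u(z,v)$. By Lemma~\ref{exp}, it follows that $\Phi(z+\gamma,\rho(\gamma)v)=\Phi(z,v)$. So $\Phi$ descends to a holomorphic map from a neighborhood of the zero section of $N_C$ into $M$. It is the identity on $C$, and its derivative in $v$ at $(z,0)$ is $v\mapsto F(z)(v,0)$, whose image is a complement of $T_{\pi(z)}C$. Thus $\Phi$ is locally biholomorphic at each point of $C$. Being injective on the compact set $C$, it is injective on a neighborhood of $C$. \qed

\begin{remark}
The same proof works under a Brjuno condition. Suppose that \eqref{d1} and \eqref{d2} hold with $2\Omega(|Q|)$ on the right, where $\Omega\colon[1,\infty)\to(0,1]$ is non-increasing and $\sum_k2^{-k}\log(1/\Omega(2^k))<\infty$. The count in Lemma~\ref{count} shows that at most $2(n+d)m2^{-k}$ nodes have $\e_{Q_x}<\Omega(2^k)$. Hence
$$
\sum_{x\text{ node}}\log\frac1{\e_{Q_x}}\le m\log\frac1{\Omega(1)}+2(n+d)m\sum_{k\ge0}2^{-k}\log\frac1{\Omega(2^{k+1})}=O(m),
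$$
and the rest of the argument is unchanged.
\end{remark}

\end{document}
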